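\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\sO}{\mathcal O}
\newcommand{\sS}{\mathcal S}
\newcommand{\wU}{\widetilde U}
\newcommand{\wA}{\widetilde A}
\newcommand{\wB}{\widetilde B}
\newcommand{\wDelta}{\widetilde\Delta}
\newcommand{\rDelta}{\Delta^{\mathrm{red}}}
\newcommand{\wrDelta}{\widetilde\Delta^{\mathrm{red}}}
\newcommand{\wrad}{\widetilde{\mathrm{rad}}\,}
\newcommand{\wgr}{\widetilde{\mathrm{gr}}\,}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\cas}{\mathfrak c}
\newcommand{\bt}{\boxtimes}

\begin{document}

\title{On forced gradings and two conjectures of Parshall and Scott}
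\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The radical series of a quantum group at a $p$th root of unity forces a grading on the generalized Schur algebras in characteristic $p$. Parshall and Scott conjectured that the resulting algebras are standard Q-Koszul. They also conjectured that reduction mod $p$ preserves the dimensions of the Ext-groups between irreducible and costandard quantum modules. We disprove both conjectures in every characteristic $p$, for $SL_n$ with $n=2(p^2+p-1)$. The second fails in degree $1$, and the grade $0$ part of the forced graded algebra is not even quasi-hereditary. We also show that either conjecture, restricted to $p$-regular weights, implies the Lusztig character formula for a group of smaller rank. Hence both fail for $p$-regular weights and primes exponentially larger than the Coxeter number.
\end{abstract}

\maketitle

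\section{Introduction}

Let $G$ be a semisimple, simply connected algebraic group over an algebraically closed field $k$ of characteristic $p>0$, with Coxeter number $h$. Let $U_\zeta$ be the corresponding quantum enveloping algebra at a $p$th root of unity.\footnote{A fourth root of unity is used when $p=2$.} The irreducible $U_\zeta$-module $L_\zeta(\lambda)$ contains a minimal lattice, whose reduction mod $p$ is a $G$-module $\rDelta(\lambda)$. A finite ideal $\Gamma$ of dominant weights determines a quasi-hereditary algebra $A_\Gamma$ for $G$, which lifts to an order in a quotient of $U_\zeta$. Intersecting that order with the quantum radical series, and reducing the associated graded algebra mod $p$, gives the \emph{forced graded algebra} $\wgr A_\Gamma$.

Parshall and Scott \cite{PS2} used this construction to obtain $p$-filtrations of Weyl modules, assuming the Lusztig character formula (LCF). They later proposed that the comparison with $U_\zeta$ does not depend on the LCF \cite[\S7]{PS4}. Their Conjecture~I says that $\wgr A_\Gamma$ is standard Q-Koszul. In particular, its grade $0$ part $B_\Gamma$ should be quasi-hereditary with poset $\Gamma$. Their Conjecture~II includes the equalities
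\begin{equation}\label{conj}
\dim\Ext^j_G(\rDelta(\lambda),\nabla(\mu))=\dim\Ext^j_{U_\zeta}(L_\zeta(\lambda),\nabla_\zeta(\mu))
\end{equation}
for all $j$ and all dominant $\lambda,\mu$. In type $A$ the conjectures are made for every prime.

Both are false. Theorem \ref{thmA} gives, for every $p$, explicit weights for which (\ref{conj}) fails with $j=1$ and $B_\Gamma$ is not quasi-hereditary. Theorem \ref{thmB} concerns $p$-regular weights. If $p>4m$ and the LCF fails for $SL_m$, then (\ref{conj}) fails for regular weights of $SL_{2m}$, and quasi-heredity fails for an ideal of regular weights of $SL_{4m}$. By Williamson's theorem \cite{W}, no lower bound on $p$ which is polynomial in $h$ can repair either conjecture.

The method comes from \cite{PS2}: filter a Weyl lattice by the radical of its quantum counterpart, and compare ranks with dimensions mod $p$. There the comparison produces filtrations. Here it produces necessary conditions (\S3), which we test on ``doubled'' weights for $GL_m\times GL_m\subset GL_{2m}$. Near such a highest weight, the forced radical is the kernel of an operator $x\otimes1+1\otimes x$ with $x^2=0$. If the cokernel of $x$ has torsion, the two copies of this torsion interact, and they give a homomorphism mod $p$ which does not lift (\S4).

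For regular weights, with $p\geq2h-2$ and the LCF assumed, (\ref{conj}) was obtained in \cite{CPS2} and Conjecture~I in \cite{PS3}. Both conjectures were checked for the Schur algebra $S(5,5)$, $p=2$, in \cite{PS4}. Ko \cite{Ko1} computed the quantum Ext-groups for singular weights. The quasi-heredity of $B_\Gamma$ for regular weights and $p\geq2h-2$, without the LCF, was asserted in \cite{PS1} and \cite[Cor.~3.2]{PS2}, and was afterwards recorded as a conjecture in \cite{Ko2}. Corollary \ref{cor} disproves it as well. We know of no earlier counterexample to any of these statements. The idea of making several copies of one degeneracy interact has a geometric precedent in McNamara's non-perverse parity sheaves \cite{McN}.

\medskip
\begin{center}{\bf Notation}\end{center}

\begin{enumerate}
\item $(K,\sO,k)$: a $p$-modular system, with $\sO$ complete and with uniformizer $\pi$. The root of unity $\zeta\in\sO$ has order $p$, or order $4$ if $p=2$.

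\item $G=GL_n$, and $\wU$ is the Lusztig form of $U_\zeta(\mathfrak{gl}_n)$ over $\sO$, with natural module $V$. Modules are integrable of type $1$, have weights in $\mathbb Z^n$, and are finitely generated over the base ring. The set of dominant weights is $X^+$, and $\leq$ is the dominance order. All the results pass to $SL_n$ by restriction.

\item For a $\wU$-module $Y$, put $Y_K=K\otimes Y$ and $\overline Y=Y/\pi Y$. The latter is a $G$-module. We write $L_K(\gamma),\nabla_K(\gamma)$ for $L_\zeta(\gamma),\nabla_\zeta(\gamma)$. The standard and costandard lattices are $\wDelta(\gamma)$ and $\widetilde\nabla(\gamma)$.

\item For a lattice $Y$, put $\wrad^jY=Y\cap\rad^jY_K$ and $\gr Y=\bigoplus_j\wrad^jY/\wrad^{j+1}Y$. A sublattice is \emph{pure} if the quotient is torsion-free.

\item $\bt$ denotes the outer tensor product of modules for two groups.
\end{enumerate}

\section{General linear groups and their quantum analogues}

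Put $R(\lambda)=\wrad\wDelta(\lambda)$ and $\wrDelta(\lambda)=\wDelta(\lambda)/R(\lambda)$. The reduction of $\wrDelta(\lambda)$ is $\rDelta(\lambda)$. A lattice in $L_K(\lambda)$ is isomorphic to $\wrDelta(\lambda)$ exactly when it is generated by its $\lambda$-weight space. We then call it \emph{minimal}. By Nakayama's lemma, this holds if its reduction has head $L(\lambda)$. For $\mu\neq\lambda$, the long exact sequences give
\begin{equation}\label{exthom}
\begin{aligned}
\Ext^1_G(\rDelta(\lambda),\nabla(\mu))&\cong\Hom_G(\overline{R(\lambda)},\nabla(\mu)),\\
\Ext^1_{U_\zeta}(L_K(\lambda),\nabla_K(\mu))&\cong\Hom_{U_\zeta}(R(\lambda)_K,\nabla_K(\mu)).
\end{aligned}
\end{equation}

\medskip
\begin{center}{\bf Residues and crystal operators}\end{center}

Row $a$ of $\gamma\in X^+$ has \emph{residue} $\gamma_a+1-a\in\mathbb Z/p$. We picture the residues as $n$ beads on a circle with $p$ positions, each labelled by its row. Two weights of equal degree are linked when their unlabelled bead configurations agree. Modules over $k$, $K$ and $\sO$ decompose according to linkage classes.

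The functor $F_i^{(b)}$ tensors with $\Lambda^bV$ and takes the component in which $b$ beads have moved from $i$ to $i+1$. The functor $E_i^{(b)}$ is defined in the same way using $\Lambda^bV^*$, and moves them back. These functors are exact and biadjoint, and they commute with base change. Write $F_i=F_i^{(1)}$ and $E_i=E_i^{(1)}$.

Mark the rows of residue $i$ by $+$ and those of residue $i+1$ by $-$. Reading from top to bottom, repeatedly cancel adjacent pairs $-+$. Let $\varphi_i(\gamma)$ and $\varepsilon_i(\gamma)$ be the numbers of $+$ and $-$ signs left. The operator $\tilde f_i$ adds $1$ to the row of the lowest remaining $+$, and $\tilde e_i$ subtracts $1$ from the row of the highest remaining $-$. We use the following facts, which hold for both $L(\gamma)$ and $L_K(\gamma)$.

\begin{itemize}
\item[(F)] $F_i^{(b)}L(\gamma)=0$ for $b>\varphi_i(\gamma)$. Otherwise this module has irreducible head and socle $L(\tilde f_i^b\gamma)$, a composition factor of multiplicity $\binom{\varphi_i(\gamma)}b$. All its other composition factors have smaller $\varphi_i$ and smaller $\varepsilon_i$ than $\tilde f_i^b\gamma$. In particular, it is irreducible for $b=\varphi_i(\gamma)$. The symmetric statements hold for $E_i^{(b)}$.
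\item[(X)] On $F_iL_K(\gamma)$, the square of the braiding has a single eigenvalue, and its minimal polynomial has degree $\varphi_i(\gamma)$.
\end{itemize}

These are cases of \cite[Prop.~5.20]{CR}. For the categorical actions see \cite[\S7]{CR} and \cite{BSW}. For the signature rule see \cite{BK} and \cite{Lo}.

\begin{lem}\label{heads}
(a) If $b=\varphi_i(\gamma)$, then $F_i^{(b)}\wrDelta(\gamma)\cong\wrDelta(\tilde f_i^b\gamma)$.

(b) Let $Y$ be a $G$-module with head $L(\gamma)$ and $E_iY=0$. If $\varphi_i(\gamma)\geq1$, then $F_iY$ has head $L(\tilde f_i\gamma)$.
\end{lem}

\begin{proof}
(a) The left side is a lattice in $L_K(\tilde f_i^b\gamma)$, and is killed by $F_i$. If $L(\tau)$ is a quotient, then $\varphi_i(\tau)=0$, and $L(\gamma)$ is a composition factor of $E_i^{(b)}L(\tau)$ by adjunction. By (F), $\gamma=\tilde e_i^b\tau$. So the lattice is minimal.

(b) The image of a nonzero map $Y\to E_iL(\tau)$ is killed by $E_i$ and contains $L(\tilde e_i\tau)$. Thus $\varepsilon_i(\tau)=1$ and $E_iL(\tau)$ is irreducible. It must be $L(\gamma)$. Now use adjunction.
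\end{proof}

\medskip
\begin{center}{\bf Translation functors}\end{center}

Suppose that $p>n$. A weight is regular when its beads occupy distinct positions. A translation functor $T$ corresponds to a motion $\gamma\mapsto\gamma'$ of the beads in which none overtakes another, though some may merge. We only merge beads which were alone in their positions. Two such beads, consecutive on the circle, form an \emph{ascent} if the earlier one has the smaller row number. The weight $\gamma'$ lies in the upper closure of the facet of $\gamma$ exactly when all merged neighbours are ascents.

In that case $T$ takes $L(\gamma)$, $L_K(\gamma)$, $\wDelta(\gamma)$ and $\widetilde\nabla(\gamma)$ to the corresponding modules for $\gamma'$. Consequently it does the same for $\wrDelta(\gamma)$ and $R(\gamma)$. Otherwise $T$ kills $L(\gamma)$ and $L_K(\gamma)$. See \cite[II.7.11--7.15]{Jan1} and \cite[\S8]{APW}.

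Every $\gamma\in X^+$ is obtained by merging ascents of a regular weight $\hat\gamma$, which is unique once the regular linkage class is fixed. We call $\hat\gamma$ the \emph{regularization} of $\gamma$. Let $T$ be the corresponding functor and $T^*$ its biadjoint. Then $TT^*$ multiplies characters by a positive integer, so $L(\gamma)$ is the only composition factor of $TT^*L(\gamma)$.

\medskip
\begin{center}{\bf The Casimir operator}\end{center}

Let $\mathcal R=\sum r^-\otimes r^+$ be the quasi-$R$-matrix and $\mathsf s$ the antipode. Put $\Omega=\sum\mathsf s(r^-)r^+$, and let $\Xi$ act on vectors of weight $\gamma$ by $\zeta^{(\gamma,\gamma+2\rho)}$. The operator $\cas=\Omega\Xi$ is defined over $\sO$ and commutes with $\wU$. On a highest weight module of weight $\gamma$ it is the scalar $\zeta^{(\gamma,\gamma+2\rho)}$ \cite[\S6.1]{Lu}. It is the ribbon twist, so on $V\otimes L_K(\gamma)$ it is a scalar multiple of the square of the braiding. Thus (X) applies to $\cas$.

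\section{The grade zero part of the forced graded algebra}

Let $\Gamma$ be a finite ideal in $X^+$, or in the poset of regular dominant weights. Let $\wA_\Gamma$ be the quotient of $\wU$ which lifts $A_\Gamma$, as in \cite[\S2]{PS2}. Then $\wgr A_\Gamma=\overline{\gr\wA_\Gamma}$. The grade $0$ part $\wB_\Gamma$ of $\gr\wA_\Gamma$ is the image of $\wU$ in $\prod_{\gamma\in\Gamma}\operatorname{End}_KL_K(\gamma)$, and $B_\Gamma$ is its reduction. Quasi-heredity always refers to the poset $\Gamma$. If $\wgr A_\Gamma$ is quasi-hereditary, then so is $B_\Gamma$; see \cite[\S1]{PS4}.

\begin{lem}\label{proj}
If $B_\Gamma$ is quasi-hereditary, then every projective $\wB_\Gamma$-module has a $\wrDelta$-filtration.
\end{lem}

\begin{proof}
The standard $B_\Gamma$-module of weight $\gamma$ maps onto $\rDelta(\gamma)$, and dually for the costandard module. So both have dimension at least $\dim L_K(\gamma)$. The sum over $\gamma$ of the products of their dimensions is $\dim B_\Gamma=\sum_\gamma(\dim L_K(\gamma))^2$. Hence the standard modules are the $\rDelta(\gamma)$.

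Let $P$ be any $\wB_\Gamma$-lattice such that $\overline P$ has a $\rDelta$-filtration. Let $\gamma$ be a maximal weight of $P$, of multiplicity $d$. Since $P_K$ is semisimple, $P_\gamma$ generates a submodule $P'\cong\wrDelta(\gamma)^{\oplus d}$. Its image in $\overline P$ is $\rDelta(\gamma)^{\oplus d}$, and the quotient by this image has a $\rDelta$-filtration. So $P'$ is pure, and induction applies to $P/P'$.
\end{proof}

We will contradict quasi-heredity through the following property of a weight $\lambda$.

\begin{itemize}
\item[$(Q_\lambda)$] Let $Y$ be a subquotient of a lattice in $L_K(\lambda)$. If the dominant weights of $Y$ lie in an ideal $\Gamma'$ of $X^+$, then $Y$ is a quotient of a lattice in a direct sum of modules $L_K(\gamma)$, $\gamma\in\Gamma'$.
\end{itemize}

\begin{prop}\label{Q}
Assume that $B_\Gamma$ is quasi-hereditary. Then $(Q_\lambda)$ holds in each of the following cases:

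(a) $\lambda\in\Gamma$;

(b) $p>n$, $\Gamma$ is an ideal of regular weights, and $\hat\lambda\in\Gamma$.
\end{prop}

\begin{proof}
Suppose first that $Y$ is a quotient of a $\wrDelta$-filtered lattice $P$ with $P_K$ semisimple. Consider a section $\wrDelta(\tau)$, $\tau\notin\Gamma'$, lying directly above a section $\wrDelta(\gamma)$, $\gamma\in\Gamma'$. The $\tau$-weight space of their extension generates a minimal lattice, so the extension splits. We may therefore put all sections with weights outside $\Gamma'$ at the bottom. They form a submodule generated by vectors of dominant weights outside $\Gamma'$, which maps to zero in $Y$. This gives the conclusion of $(Q_\lambda)$.

In case (a), Lemma \ref{proj} supplies $P$. In case (b), let $\Sigma$ be the set of dominant $\gamma$ linked to $\lambda$ with $\hat\gamma\in\Gamma$. Define $\wB_\Sigma$ in the same way as $\wB_\Gamma$. Its irreducible modules are the $L(\gamma)$, $\gamma\in\Sigma$. It suffices to show that their projective covers $P_\Sigma(\gamma)$ have $\wrDelta$-filtrations.

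Let $\hat P$ be the projective cover of $L(\hat\gamma)$ over $\wB_\Gamma$. Then $T\hat P$ is a $\wrDelta$-filtered $\wB_\Sigma$-lattice. For $\tau\in\Sigma$, the section $\wrDelta(\tau)$ occurs
\[
[\rDelta(\hat\tau):L(\hat\gamma)]=[\rDelta(\tau):L(\gamma)]
\]
times, by Brauer reciprocity. So $T\hat P$ has the same rank as $P_\Sigma(\gamma)$. If $L(\tau)$ is a quotient of $T\hat P$, then $L(\hat\gamma)$ occurs in $T^*L(\tau)$, whence $\tau=\gamma$. Since $\wrDelta(\gamma)$ occurs only once, $T\hat P$ has head $L(\gamma)$. Thus $T\hat P\cong P_\Sigma(\gamma)$.
\end{proof}

\section{Doubled weights and a criterion for failure}

In this section $n=2m$ and $L=GL_m\times GL_m$. A subscript $L$ indicates the analogous object for this Levi subgroup. We write weights as pairs of halves. Fix $\lambda=(\lambda',\lambda'')\in X^+$ with $\lambda_m>\lambda_{m+1}$. The \emph{level} of a weight $\gamma\leq\lambda$ is the coefficient of the simple root $\alpha_m$ in $\lambda-\gamma$. The sum $Y_{(j)}$ of the weight spaces of level $j$ in a module $Y$ is a $\wU_L$-module.

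Recall that the top level of an irreducible module is irreducible for $L$. So $\wrDelta(\lambda)_{(0)}$ is $N:=\wrDelta(\lambda')\bt\wrDelta(\lambda'')$. Put
\[
X=\wDelta(\lambda)/\wU R(\lambda)_{(0)},
\]
and let $R'$ be the image of $R(\lambda)$ in $X$. Thus $X_{(0)}=N$ and $R'_{(0)}=0$. Define an $L$-endomorphism of $(X_{(1)})_K$ by
\[
\delta=(\zeta-\zeta^{-1})^{-1}(\Omega_L\Xi-\cas).
\]

\begin{lem}\label{level}
(a) $X_{(1)}\cong(V^*\bt V)\otimes N$, and $R'_{(1)}$ is a pure sublattice.

(b) For $\gamma\in X^+$ of level $1$, restriction to level $1$ gives
\[
\Hom_G(\overline{R(\lambda)},\nabla(\gamma))\cong\Hom_L(\overline{R'_{(1)}},\nabla_L(\gamma)).
\]

(c) $R'_{(1)}=X_{(1)}\cap\ker\delta$. For $w\in(X_{(1)})_K$, we have $\delta w\in X_{(1)}$ if and only if $(\wU^+w)_{(0)}\subseteq N$.
\end{lem}

\begin{proof}
(a) Let $\mathsf F$ be the Chevalley generator of weight $-\alpha_m$. Under the adjoint action of $\wU_L$, the element $\mathsf FK_{\alpha_m}$ is a maximal vector generating a copy of $V^*\bt V$. The action of this copy defines an $L$-homomorphism $(V^*\bt V)\otimes\wDelta(\lambda)_{(0)}\to\wDelta(\lambda)_{(1)}$. It is onto, because its image contains $\mathsf F\wDelta(\lambda)_{(0)}$. By Weyl's character formula the ranks agree, since $s_{\alpha_m}\cdot\lambda$ has level at least $2$. So it is an isomorphism. It carries $(V^*\bt V)\otimes R(\lambda)_{(0)}$ onto the level $1$ part of $\wU R(\lambda)_{(0)}$. Purity holds because $X/R'=\wrDelta(\lambda)$.

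(b) Every map $R(\lambda)\to\nabla(\gamma)$ kills level $0$, and so factors through $R'$. Now apply Frobenius reciprocity for the parabolic subgroup.

(c) Let $\beta$ run over the $m^2$ positive roots outside $L$, with root vectors $\mathsf E_\beta,\mathsf F_\beta$. Choose the PBW order so that the roots of $L$ stand on the left. The product formula \cite[8.30]{Jan2} gives
\[
\mathcal R=\mathcal R_L\Bigl(1-(\zeta-\zeta^{-1})\sum_\beta\mathsf F_\beta\otimes\mathsf E_\beta+\cdots\Bigr),
\]
where the omitted terms change the level by at least $2$. Therefore
\begin{equation}\label{delta}
\delta w=\sum_\beta\mathsf s(\mathsf F_\beta)\,\Omega_L\,\mathsf E_\beta\,\Xi w .
\end{equation}
Applying $\mathsf s$ to the PBW basis shows that $X_{(1)}=\sum_\beta\mathsf s(\mathsf F_\beta)N$. By (a), this is a direct sum of $m^2$ copies of $N$. Also $\Omega_L$ is invertible on $N$. So, for a weight vector $w$, (\ref{delta}) vanishes exactly when all $\mathsf E_\beta w=0$, and it lies in $X_{(1)}$ exactly when all $\mathsf E_\beta w\in N$. The $\mathsf E_\beta w$ generate $(\wU^+w)_{(0)}$ over $\wU_L^+$. Since $N_K$ is irreducible, they all vanish exactly when $w\in\rad X_K$.
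\end{proof}

\medskip
\begin{center}{\bf Critical pairs}\end{center}

Let $\nu$ be a dominant weight for $GL_m$. Call $(\nu,i)$ \emph{admissible} if $\varphi_i(\nu)=2$ and $F_i\rDelta(\nu)$ has irreducible head. By Lemma \ref{heads}(b), the second condition is automatic when $\varepsilon_i(\nu)=0$. For an admissible pair, put
\[
\eta=\tilde f_i\nu,\qquad\Theta=F_i\wrDelta(\nu).
\]
By (X), $\cas$ acts on $\Theta$ as a power of $\zeta$ times $1+bx$, where $0\neq b\in\sO$ and $x$ is an endomorphism with $x^2=0$ and $x\Theta\not\subseteq\pi\Theta$. Define
\[
M=x\Theta\ \subseteq\ S=\Theta\cap M_K\ \subseteq\ Z=\ker x.
\]
By (F), $L_K(\eta)$ occurs in $\Theta_K$ only as the head and the socle. Hence $M_K\cong L_K(\eta)$, and $L_K(\eta)$ does not occur in $(Z/S)_K$. The lattice $M$ is a quotient of $\Theta$, so it is minimal. As $M\not\subseteq\pi S$, we have $M_\eta=S_\eta$.

Call $(\nu,i)$ \emph{critical} if it is admissible and $M\neq S$. Since $S$ is pure, \emph{an admissible pair is critical whenever $\rDelta(\eta)$ does not embed in $F_i\rDelta(\nu)$}.

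Fix a critical pair and an integer $t\geq2\nu_1+2$ with $t\equiv2i\pmod p$. Write $\gamma^\dagger=(t-\gamma_m,\dots,t-\gamma_1)$, and set
\[
\lambda=(\nu^\dagger,\nu),\qquad\kappa=(\eta^\dagger,\eta).
\]
We call $\lambda$ a \emph{double} of $(\nu,i)$. Twisting by the diagram automorphism and by $\det^t$ turns $\Theta,M,S,Z$ into modules $\Theta^\dagger,M^\dagger,S^\dagger,Z^\dagger$. By Lemma \ref{level}(a), $W:=\Theta^\dagger\bt\Theta$ is an $L$-linkage component of $X_{(1)}$. Put $x_1=x\otimes1$ and $x_2=1\otimes x$.

\begin{lem}\label{sum}
On $W$ we have $\delta=c(1+bx_1)(x_1+x_2)$, where $0\neq c\in\sO$.
\end{lem}

\begin{proof}
On a fixed level, $\Omega_L\Xi$ is a scalar times the product of the Casimir operators of the two factors. The twist $\dagger$ changes the Casimir operator only by a scalar. So on $W$,
\[
\Omega_L\Xi=\zeta^{(\kappa,\kappa+2\rho)}(1+bx_1)(1+bx_2).
\]
Here $\kappa=\lambda-\beta$ for a root $\beta$ with $(\lambda+\rho,\beta)\equiv t-2i+1\equiv1\pmod p$. Thus the displayed scalar equals $\zeta^{(\lambda,\lambda+2\rho)}$, which is the value of $\cas$. This proves the formula with $c\in K^\times$. By Lemma \ref{level}(c), $\delta$ preserves $W$. It acts on $\Theta^\dagger\bt Z$ as $cx_1$, so $c\in\sO$.
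\end{proof}

Thus $C:=\ker(x_1+x_2)\subseteq W$ is an $L$-linkage component of $R'_{(1)}$. Put
\[
C'=W\cap(x_1-x_2)W_K\subseteq C,\qquad D=(M^\dagger\bt S)\cap(S^\dagger\bt M).
\]
As a quotient of $W_K$, the module $C'_K$ has irreducible head, of highest weight $\kappa$.

\begin{lem}\label{kernel}
(a) $x_1C=x_1C'=D$.

(b) Every $L$-homomorphism $C_K\to D_K$ is a scalar multiple of $x_1$.

(c) $D/(M^\dagger\bt M)\neq0$. Its composition factors have highest weights $(\tau_1^\dagger,\tau_2)$ with $\tau_1,\tau_2<\eta$. In particular, $D$ is not a minimal lattice.
\end{lem}

\begin{proof}
(a) For $w\in C$, the element $x_1w=-x_2w$ lies in $(M^\dagger\bt\Theta)\cap(\Theta^\dagger\bt M)=D$. Conversely, let $d\in D$. Write $d=x_1u=x_2u'$ with $u\in\Theta^\dagger\bt S$ and $u'\in S^\dagger\bt\Theta$. Then $x_1(u-u')=d$. Choose $v\in W_K$ with $x_1x_2v=d$. We have
\[
u-u'=(x_2-x_1)v+(u-x_2v)-(u'-x_1v).
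\]
The last two terms lie in $(Z^\dagger\bt S)_K$ and $(S^\dagger\bt Z)_K$. These are the images under $x_1-x_2$ of $(Z^\dagger\bt\Theta)_K$ and $(\Theta^\dagger\bt Z)_K$. Hence $u-u'\in C'$.

(b) By (a), $C=C'+Z^\dagger\bt Z$. So $C_K/C'_K$ is a quotient of $(Z^\dagger/S^\dagger)_K\bt(Z/S)_K$, in which $D_K$ does not occur. A map to $D_K$ is therefore determined by its restriction to $C'_K$, which has irreducible head.

(c) Choose a basis $e_j$ of $S$ such that the $\pi^{a_j}e_j$ form a basis of $M$. Then $D$ has basis $\pi^{\max(a_j,a_l)}e_j\otimes e_l$, while $M^\dagger\bt M$ has basis $\pi^{a_j+a_l}e_j\otimes e_l$. These lattices differ because some $a_j>0$. Their quotient embeds in both $M^\dagger\bt(S/M)$ and $(S^\dagger/M^\dagger)\bt M$, and $\eta$ is not a weight of $S/M$.
\end{proof}

\begin{thm}\label{jump}
Let $\lambda$ be a double of a critical pair.

(a) Let $L_L(\mu)$ be an irreducible quotient of $D/(M^\dagger\bt M)$. Then $\mu\in X^+$, and
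\[
\dim\Ext^1_G(\rDelta(\lambda),\nabla(\mu))>\dim\Ext^1_{U_\zeta}(L_K(\lambda),\nabla_K(\mu)).
\]

(b) There is no surjection $R(\lambda)\to\wrDelta(\kappa)$.
\end{thm}

\begin{proof}
(a) The weight $\mu$ is dominant because $t\geq2\eta_1$. By Lemma \ref{level}(b), the composite
\[
R'_{(1)}\twoheadrightarrow C\xrightarrow{\,x_1\,}D\twoheadrightarrow L_L(\mu)\subseteq\nabla_L(\mu)
\]
comes from a map $f:R(\lambda)\to\nabla(\mu)$. By Lemma \ref{kernel}(a), $f$ is nonzero on $C'$.

On the other hand, every map $R(\lambda)\to\widetilde\nabla(\mu)$ factors through $R'$ and vanishes on $C'$. Indeed, $C'_K$ is generated by its $\kappa$-weight space, and $\kappa>\mu$. So $f$ does not lift, and the injection
\[
\overline{\Hom_{\wU}(R(\lambda),\widetilde\nabla(\mu))}\longrightarrow\Hom_G(\overline{R(\lambda)},\nabla(\mu))
\]
is not onto. Now apply (\ref{exthom}).

(b) Such a surjection would map $C$ onto the minimal $L$-lattice $\wrDelta(\kappa)_{(1)}$. This contradicts parts (b) and (c) of Lemma \ref{kernel}.
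\end{proof}

The cokernel of $x_1+x_2$ gives the obstruction to quasi-heredity.

\begin{thm}\label{obstruction}
Let $\lambda$ be a double of a critical pair. Let $Z_1\subseteq Z$ be the submodule generated by a maximal vector of weight $\xi\neq\eta$. If $(Q_\lambda)$ holds, then $Z_1\cap S\subseteq M$.
\end{thm}

\begin{proof}
Put $I=(x_1+x_2)W$. Let $J$ be the image of $\{w\in W_K\mid(x_1+x_2)w\in W\}$ in $L_K(\lambda)/\wrDelta(\lambda)$. Then $x_1+x_2$ identifies $J$ with the finite length $L$-module $(W\cap I_K)/I$. By Lemmas \ref{level}(c) and \ref{sum}, $(\wU^+J)_{(0)}=0$. So any $L$-submodule $J_1\subseteq J$ generates a $\wU$-module with level $0$ part zero and level $1$ part $J_1$. This module is a subquotient of a lattice in $L_K(\lambda)$.

We have
\[
M^\dagger\bt Z+S^\dagger\bt M\ \subseteq\ I\ \subseteq\ M^\dagger\bt\Theta+\Theta^\dagger\bt M.
\]
Applying $\sO$-linear projections $\Theta^\dagger\to S^\dagger$ and $\Theta\to Z$ shows that the left side equals $I\cap(S^\dagger\bt Z)$. Thus $J$ contains $(S^\dagger/M^\dagger)\bt(Z/M)$. Let $J_1$ be the image in it of $(S^\dagger/M^\dagger)\bt Z_1$.

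Let $\Gamma'$ consist of the dominant weights $\gamma\leq\lambda$ which have level at least $2$, or have level $1$ and second half $\leq\xi$. This is an ideal containing the dominant weights of $\wU J_1$. Apply $(Q_\lambda)$ and take level $1$. As a module for the second factor of $L$, we find that $J_1$ is a quotient of a lattice in a direct sum of modules $L_K(\tau)$, $\tau\leq\xi$. A nonzero vector of weight $\xi$ in such a lattice generates $\wrDelta(\xi)$.

Let $\pi^a\sO$ be the annihilator of $S/M$. Then $\sO/\pi^a$ is an $\sO$-summand of $S^\dagger/M^\dagger$. So the image of $Z_1$ in $Z/(M+\pi^aZ)$ is a summand of $J_1$ for the second factor. By the preceding paragraph, the map $\wDelta(\xi)\twoheadrightarrow Z_1\to Z/(M+\pi^aZ)$ kills $R(\xi)$. That is, $\wrad Z_1\subseteq M+\pi^aZ$. Since $\xi\neq\eta$, we have $Z_1\cap S\subseteq\wrad Z_1$. Hence
\[
Z_1\cap S\subseteq S\cap(M+\pi^aZ)=M+\pi^aS=M.\qedhere
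\]
\end{proof}

\section{The counterexamples}

\begin{thm}\label{thmA}
Let $p$ be any prime. Put $m=p^2+p-1$ and $t=p+4$, and define weights for $GL_m$ by
\[
\nu=(2^{p-1},1^{p^2-p},0^p),\qquad\omega=(1^m).
\]
Let $G=GL_{2m}$, $\lambda=(\nu^\dagger,\nu)$ and $\mu=(\omega^\dagger,\omega)$.

(a) $\dim\Ext^1_G(\rDelta(\lambda),\nabla(\mu))>\dim\Ext^1_{U_\zeta}(L_\zeta(\lambda),\nabla_\zeta(\mu))$.

(b) If $\Gamma\subset X^+$ is a finite ideal containing $\lambda$, then neither $B_\Gamma$ nor $\wgr A_\Gamma$ is quasi-hereditary.
\end{thm}

\begin{proof}
Take $i=2\bmod p$. The addable $i$-nodes of $\nu$ lie in rows $1$ and $p$, and the only removable $i$-node lies below them. Thus $\varphi_i(\nu)=2$ and $\eta=(2^p,1^{p^2-p-1},0^p)$.

We use the decomposition numbers for partitions of $d$ with two columns \cite[Thm.~24.15]{Ja}, \cite{GW}. For $j>0$, the multiplicity of $L(2^c,1^{d-2c})$ in $\Delta(2^{c+j},1^{d-2c-2j})$ is $0$ or $1$. It is $1$ exactly when every nonzero $p$-adic digit of $j$ equals the corresponding digit of $d-2c+1$, and $j$ has fewer digits than that number. The quantum rule is the same, with the extra condition $j<p$.

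For $\nu$ and the dominant weights below it we always have $j<p$, so the two rules agree. Hence $\rDelta(\nu)=L(\nu)$, and $(\nu,i)$ is admissible by (F). For $\eta$ we have $1\leq j\leq p$ and $d-2c+1=p^2-p+2j$, and only $j=p$ qualifies. Thus $\rDelta(\eta)=\Delta(\eta)$, and this module has socle $L(\omega)$. It does not embed in $F_iL(\nu)$, whose socle is $L(\eta)$. So $(\nu,i)$ is critical, and $L(\omega)$ is the only composition factor of $S/M$. Theorem \ref{jump}(a) now gives (a).

Let $\xi=\nu+(1,0,\dots,0)$. The module $F_i\Delta(\nu)$ has a submodule $\Delta(\xi)$ with quotient $\Delta(\eta)$. The composite of the surjections $F_i\Delta(\nu)\to\overline\Theta\to\overline M=\Delta(\eta)$ therefore has kernel $\Delta(\xi)$. So $\overline Z$ is a quotient of $\Delta(\xi)$, and $Z$ is generated by a maximal vector of weight $\xi$. Since $Z\cap S=S\neq M$, Theorem \ref{obstruction} shows that $(Q_\lambda)$ fails. Part (b) follows from Proposition \ref{Q}(a).
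\end{proof}

For $p=2$ the group is $GL_{10}$, with $\lambda=(6,6,5,5,4,2,1,1,0,0)$ and $\mu=(5^5,1^5)$.

We turn to regular weights. For $p>m$, the LCF holds for $SL_m$ exactly when $\rDelta(\gamma)$ is irreducible for every restricted $\gamma$; see \cite[\S2]{PS2}.

\begin{thm}\label{thmB}
Assume that $p>2m$ and that the LCF fails for $SL_m$.

(a) There are regular dominant weights for $GL_{2m}$ for which (\ref{conj}) fails with $j=1$.

(b) If $p>4m$, there is a regular dominant weight for $GL_{4m}$ such that neither $B_\Gamma$ nor $\wgr A_\Gamma$ is quasi-hereditary, for any finite ideal $\Gamma$ of regular weights containing it.
\end{thm}

\begin{proof}
Proposition \ref{exists} in the Appendix gives a critical pair $(\nu,0)$ for $GL_m$ in which $\nu$ has residues $0,0,3,4,\dots,m$. Let $\lambda$ be a double, and define $\kappa$ and $\mu=(\tau_1^\dagger,\tau_2)$ as in \S4. Add $m$ to the names of all residues for $GL_{2m}$. The two halves of $\lambda$ then have residues
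\[
1,1,-2,-3,\dots,1-m\qquad\text{and}\qquad0,0,3,4,\dots,m.
\]
As $p>2m$, there are no further coincidences, and the positions $-1$ and $2$ are empty. Only the four beads at $0$ and $1$ will be moved.

\medskip\noindent
\underline{Proof of (a).} Regularize by moving one bead from $0$ to $-1$ and one from $1$ to $2$. The weight $\hat\lambda$ satisfies both of the following conditions:
\begin{itemize}
\item[(i)] the bead at $-1$ belongs to the second half;
\item[(ii)] the bead at $2$ belongs to the first half.
\end{itemize}
Each half of $\mu$ has one bead at $0$ and one at $1$. So four regular weights $\gamma$ translate to $\mu$, and $T^*\nabla(\mu)$ is filtered by the four modules $\nabla(\gamma)$. The one satisfying neither (i) nor (ii) is $\hat\mu$. We claim that
\begin{equation}\label{vanish}
\Hom_G(\overline{R(\hat\lambda)},\nabla(\gamma))=0\qquad\text{for }\gamma\neq\hat\mu.
\end{equation}

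If (i) fails for $\gamma$, return the bead at $-1$ to $0$. If (ii) fails, return the bead at $2$ to $1$. Apply the same motion to $\hat\lambda$, and call the results $\gamma^\circ$ and $\lambda^\circ$. Only ascents are merged, for either weight. Since the socle of $\nabla(\gamma)$ survives translation, the space in (\ref{vanish}) embeds in $\Hom_G(\overline{R(\lambda^\circ)},\nabla(\gamma^\circ))$. Each bead still displaced belongs to the same half in both weights, so $\gamma^\circ$ has level $1$ relative to $\lambda^\circ$.

Suppose that (i) holds. Let $\nu^\circ,\eta^\circ,\tau_2^\circ$ be obtained from $\nu,\eta,\tau_2$ by subtracting $1$ from the highest row of residue $0$. The second halves of $\lambda^\circ$ and $\gamma^\circ$ are $\nu^\circ$ and $\tau_2^\circ$. Apply Lemma \ref{level} to $\lambda^\circ$. The component of $X_{(1)}$ in the $L$-linkage class of $\gamma^\circ$ has second tensor factor $F_0\wrDelta(\nu^\circ)$, which is $\wrDelta(\eta^\circ)$ by Lemma \ref{heads}(a). Every pure submodule of this component has the form $Y\bt\wrDelta(\eta^\circ)$. It has no nonzero map to $\nabla_L(\gamma^\circ)$, since $\tau_2^\circ\neq\eta^\circ$. So Lemma \ref{level}(b) gives (\ref{vanish}). If (ii) holds, argue in the same way with the first factor, using $\tau_1\neq\eta$.

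Now translation, Theorem \ref{jump}(a), adjunction and (\ref{vanish}) give
\begin{align*}
\dim\Hom(R(\hat\lambda)_K,\nabla_K(\hat\mu))&\leq\dim\Hom(R(\lambda)_K,\nabla_K(\mu))\\
&<\dim\Hom(\overline{R(\hat\lambda)},T^*\nabla(\mu))\\
&\leq\dim\Hom(\overline{R(\hat\lambda)},\nabla(\hat\mu)).
\end{align*}
By (\ref{exthom}), equality (\ref{conj}) fails for $\hat\lambda$ and $\hat\mu$.

\medskip\noindent
\underline{Proof of (b).} We double a second time. Order the four movable beads of $\lambda$ by their rows. Write $[o_1,o_2,o_3,o_4]$ for the weight obtained by sliding them within $\{-1,0,1,2\}$ to the indicated positions. These weights are dominant, because the four beads meet no others and their entries in $\lambda+\rho$ differ by at least $p$. We have $\lambda=[1,1,0,0]$ and $\kappa=[0,1,0,1]$. Put
\[
\nu_\ast=[-1,2,-1,1],\qquad y=[-1,2,0,1],\qquad z=[0,2,-1,1].
\]
Then $\varepsilon_{-1}(\nu_\ast)=0$ and $\varphi_{-1}(\nu_\ast)=2$. So $(\nu_\ast,-1)$ is an admissible pair for $GL_{2m}$, with $\tilde f_{-1}\nu_\ast=y$. Let $\Theta,M,S,Z$ now refer to this pair. Let $Z_1\subseteq Z$ be generated by the highest weight space $\Theta_z$.

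It is enough to prove that $Z_1\cap S\not\subseteq M$. The pair is then critical, and $(Q_\Lambda)$ fails for a double $\Lambda$ of it, by Theorem \ref{obstruction}. Proposition \ref{Q}(b) shows that $\hat\Lambda$ has the required property.

Suppose that $Z_1\cap S\subseteq M$. The module $\Theta/Z_1$ is a quotient of $\wDelta(y)$ and maps onto $\Theta/Z\cong M$. Hence $(Z/Z_1)_y=0$. So $Z_1$ contains $M_y$, and $Z_1\cap S=M$. The weights $y<z$ are regular and lie in adjacent alcoves, and $\Theta_K$ is the wall-crossing of $L_K(y)$. Its heart $(Z/S)_K$ is semisimple. This is a standard consequence of the quantum LCF, which holds since $p>2m$; see \cite[\S5]{CPS1}. Therefore $Z_1$ is a highest weight lattice fitting into an exact sequence
\[
0\to\wrDelta(y)\to Z_1\to\wrDelta(z)\to0.
\]

Apply $F_0$, then $F_1$, and then the translation $T$ which moves the beads at $-1$ and $1$ to $0$ and those at $2$ to $1$. The two highest weights change as follows:
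\[
\begin{array}{ccccccc}
z&\longmapsto&[1,2,-1,1]&\longmapsto&[2,2,-1,1]&\longmapsto&\lambda,\\
y&\longmapsto&[-1,2,1,1]&\longmapsto&[-1,2,1,2]&\longmapsto&\kappa.
\end{array}
\]
The first and third steps are translations merging an ascent of both weights. They preserve minimal lattices and quotients of Weyl lattices. At the second step, both weights have $\varepsilon_1=0$ and $\varphi_1=1$. By Lemma \ref{heads}, $F_1$ preserves the minimality of the two lattices and the irreducibility of the head. Thus $TF_1F_0Z_1$ is a quotient of $\wDelta(\lambda)$ which is an extension of $\wrDelta(\lambda)$ by $\wrDelta(\kappa)$. This contradicts Theorem \ref{jump}(b).
\end{proof}

Williamson \cite{W}, in an appendix with Kontorovich and McNamara, showed that there is a constant $c_0>1$ such that, for arbitrarily large $m$, the LCF fails for $SL_m$ at some prime $p>c_0^m$. This gives the following consequence.

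\begin{cor}\label{cor}
There is a constant $c>1$ such that each of the following statements is false for $SL_n$ at some prime $p>c^n$, for infinitely many $n$:

(a) equality (\ref{conj}) holds for $j=1$ and all regular dominant weights;

(b) $B_\Gamma$ is quasi-hereditary for every finite ideal $\Gamma$ of regular weights.
\end{cor}

\begin{rem}
Every example above depends on a restricted quantum irreducible module which becomes reducible mod $p$. So the examples do not contradict the results of \cite{PS2}, \cite{PS3} and \cite{CPS2} which assume the LCF. We have not determined the smallest rank in which the conjectures fail for a given $p$.
\end{rem}

\section{Appendix: existence of critical pairs}

\begin{prop}\label{exists}
Let $p>m$, and suppose that the LCF fails for $SL_m$. Then there is a critical pair $(\nu,0)$ for $GL_m$ in which $\nu$ has residues $0,0,3,4,\dots,m$.
\end{prop}

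\begin{proof}
Let $\sS$ be the set of pairs $(\eta,\tau)$ of dominant weights such that $L(\tau)$ embeds in $\rDelta(\eta)$. For a regular pair in $\sS$, every ascent of $\tau$ is an ascent of $\eta$, because a translation killing $L_K(\eta)$ kills $\rDelta(\eta)$.

Suppose that some regular pair has an ascent of $\eta$ which is not an ascent of $\tau$. Translate so that the beads stand at $0,1,3,\dots,m$, with this ascent at $0,1$. Then $\nu=\tilde e_0\eta$ has $\varepsilon_0(\nu)=0$ and $\varphi_0(\nu)=2$, so $(\nu,0)$ is admissible. Since $E_0L(\tau)=0$, the module $L(\tau)$ does not embed in $F_0\rDelta(\nu)$. Hence neither does $\rDelta(\eta)$, and $(\nu,0)$ is critical.

So assume that \emph{the two members of every regular pair in $\sS$ have the same ascents}. We deduce the LCF in four steps. Throughout, $(\eta,\tau)\in\sS$.

\medskip\noindent
\underline{Step 1: merging ascents and regularizing preserve $\sS$.} The first assertion follows from exactness. For the second, adjunction gives a nonzero map $T^*L(\tau)\to\rDelta(\hat\eta)$. Let $L(\gamma)$ be a submodule of its image. By our assumption, $TL(\gamma)\neq0$. It is a composition factor of $TT^*L(\tau)$, so $\gamma=\hat\tau$.

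\medskip\noindent
\underline{Step 2: if $\varphi_i(\eta)=\varphi_i(\tau)=b$, then $(\tilde f_i^b\eta,\tilde f_i^b\tau)\in\sS$.} Apply $F_i^{(b)}$, using (F) and Lemma \ref{heads}(a).

\medskip\noindent
\underline{Step 3: $\varphi_i(\eta)=\varphi_i(\tau)$ and $\varepsilon_i(\eta)=\varepsilon_i(\tau)$ for all $i$.} The weights are linked, so we must show that their signatures have equally many cancelled pairs. We use induction on the number $d$ of beads at $i+1$, simultaneously for all pairs and all $i$. We may assume that both positions $i$ and $i+1$ are occupied.

Regularize, and then merge again as follows. The beads from $i$ return to $i$. Those from $i+1$ return to $i+1$, except that the one with the largest row number goes to $i+2$. The remaining beads take distinct other positions, for which there is room since $p>m$. By Step 1 the new pair lies in $\sS$. Its signatures are the old ones with the lowest $-$ deleted. By induction they have equally many cancelled pairs.

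Restoring the deleted sign increases that number, by one, exactly when an uncancelled $+$ lies below it. Use Step 2 to move the beads of all uncancelled $+$ signs to $i+1$, and regularize once more. At least one bead has been at $i+1$, either originally or after this move. The last such bead and the bead from $i+2$ form an ascent exactly when no uncancelled $+$ lay below the deleted sign. By our assumption, this holds for both weights or for neither. This completes the induction.

\medskip\noindent
\underline{Step 4: if $\varepsilon_i(\eta)>0$, then $(\tilde e_i\eta,\tilde e_i\tau)\in\sS$.} By Steps 2 and 3, it suffices to assume that $\varphi_i(\eta)=0$ and to prove that $(\tilde e_i^a\eta,\tilde e_i^a\tau)\in\sS$ for all $a\leq\varepsilon_i(\eta)$. Lemma \ref{heads}(a) gives $\rDelta(\eta)\cong F_i^{(a)}\rDelta(\tilde e_i^a\eta)$. So there is a nonzero map $E_i^{(a)}L(\tau)\to\rDelta(\tilde e_i^a\eta)$. An irreducible submodule $L(\gamma)$ of its image has $\varphi_i(\gamma)=a$, by Step 3. By (F), $\gamma=\tilde e_i^a\tau$.

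\medskip
Finally, let $\eta$ be restricted. After twisting by a power of the determinant, it is a $p$-restricted partition with $\eta_m=0$. Such a partition is reduced to $0$ by a sequence of operators $\tilde e_i$, that is, by successive removal of good nodes. By Step 4 the same sequence takes $\tau$ to a weight $\tau_0$ with $(0,\tau_0)\in\sS$. Hence $\tau_0=0$ and $\tau=\eta$. Thus the socle of $\rDelta(\eta)$ is $L(\eta)$, and $\rDelta(\eta)$ is irreducible. This contradicts the failure of the LCF.
\end{proof}

\end{document}
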